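\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\buy}{\mathsf{buy}}
\newcommand{\ch}{\mathsf{charge}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}

\title{Buy once, lease often: the price of black-box reductions\\ in online network design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much harder an online covering problem becomes when its items are \emph{leased}, with a choice of $K$ durations and prices. Rent-or-buy is a special case with $K=2$. For any problem whose buy-only version has a $c$-competitive algorithm, we show the following.
\begin{itemize}
\item The leasing version has a \emph{randomized} $O(Kc)$-competitive algorithm. In general this is optimal, for all $K$ and $c$.
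\item If the given algorithm is deterministic, the leasing version has a \emph{deterministic} $O(K^2c^2)$-competitive algorithm. In general a ratio of $\Omega(Kc^2)$ is necessary.
\item The quadratic loss in $c$ already occurs for rent-or-buy Steiner tree on \emph{node-weighted} graphs. Hence the $O(c^2)$ reduction of Bartal, Charikar and Indyk~\cite{BCI} is optimal.
\end{itemize}
To our knowledge, general reductions were previously known only for rent-or-buy. As one application, we obtain an $O(K\log\tilde k\log n)$-competitive algorithm for leasing Steiner forests on $n$-node node-weighted graphs with $\tilde k$ distinct terminal pairs.
\end{abstract}

\section{Introduction}

In an \emph{online covering problem}, requests arrive one at a time, and each must be satisfied by acquiring items from a weighted ground set. Steiner forest, with weights on edges or on nodes, is a central example. Set cover, group Steiner tree and survivable network design are others. In the \emph{buy-only} setting, an item is kept forever. In the \emph{rent-or-buy} setting, it can be rented for one request at its weight, or bought at $M$ times its weight. Meyerson's \emph{leasing} setting~\cite{Mey} offers $K$ lease types, each with its own duration and price. With a single item, leasing is the parking permit problem, whose competitive ratio is $\Theta(K)$ for deterministic and $\Theta(\log K)$ for randomized algorithms.

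For rent-or-buy, a $c$-competitive buy-only algorithm can be used as a black box. Awerbuch, Azar and Bartal~\cite{AAB} obtain ratio $O(c)$ with randomization, and Bartal, Charikar and Indyk~\cite{BCI} obtain $O(c^2)$ deterministically. For Steiner forest, the square was later removed from the worst-case bounds by arguments specific to the problem. Umboh~\cite{Umb} did this for edge weights, and Borst and Venzin~\cite{BV} did it for node weights, where they improve $O(\log^4 n)$ to $O(\log^2 n)$.

This leaves two questions. First, is the square an artifact, so that deterministic rent-or-buy is \emph{always} as easy as buying? Second, is there any such reduction beyond rent-or-buy? Online leasing algorithms have so far been designed one problem at a time. We show that the square is necessary, and that a general reduction exists for every $K$. Table~\ref{tab} summarizes the bounds.

\begin{table}[h]
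\centering
\begin{tabular}{l|cc}
 & randomized & deterministic\\ \hline
Rent-or-buy, upper bound & $O(c)$ \cite{AAB} & $O(c^2)$ \cite{BCI}\\
Rent-or-buy, lower bound & $\Omega(c)$ & $\Omega(c^2)$ (Theorem~\ref{thm:rob})\\
Leasing, upper bound & $O(Kc)$ (Theorem~\ref{thm:upper}) & $O(K^2c^2)$ (Theorem~\ref{thm:upper})\\
Leasing, lower bound & $\Omega(Kc)$ (Theorem~\ref{thm:lower}) & $\Omega(Kc^2)$ (Theorem~\ref{thm:lower})
\end{tabular}
\caption{Worst-case ratios over all covering problems that have a deterministic $c$-competitive buy-only algorithm.}\label{tab}
\end{table}

\subsection{Our results}

Our main result reduces leasing to buying, with no assumption on the structure of the requests.

\begin{theorem}\label{thm:upper}
Let $\A$ be a $c$-competitive algorithm for an online covering problem in the buy-only setting. Then the leasing version with $K$ lease types has a randomized $6Kc$-competitive algorithm against an oblivious adversary. If $\A$ is deterministic, it also has a deterministic $12K^2c^2$-competitive algorithm.
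\end{theorem}

The randomized algorithm runs one copy of $\A$, and is polynomial-time if $\A$ is. The deterministic algorithm uses the value of $c$ and runs $O(p_K/p_1)$ copies, where $p_K/p_1$ is the ratio of the largest price to the smallest. Each copy sees only a subsequence of the input, so guarantees that depend on the number of distinct requests carry over.

For buy-only node-weighted Steiner forest, Borst, Eli\'a\v{s} and Venzin~\cite{BEV} give a randomized $O(\log\tilde k\log n)$-competitive algorithm and a deterministic $O(\log^2 n)$-competitive algorithm, both running in polynomial time. This yields the following.

\begin{corollary}
Node-weighted Steiner forest leasing has a randomized, polynomial-time $O(K\log\tilde k\log n)$-competitive algorithm, and a deterministic $O(K^2\log^4 n)$-competitive algorithm.
\end{corollary}

In the same way, the randomized $\tilde O(r\log^3 n)$-competitive algorithm of~\cite{GKR} for survivable network design with edge-connectivity requirements at most $r$ gives ratio $\tilde O(Kr\log^3 n)$ for the leasing version.

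For parking permits, randomization reduces the dependence on $K$ to $\log K$. The same is true for edge-weighted Steiner forest~\cite{Mey} and for set cover~\cite{AKMMP}. One might therefore expect a reduction with ratio $O(c\log K)$. There is none.

\begin{theorem}\label{thm:lower}
For every $K\ge2$ and $c\ge1$, there is a group Steiner problem on a tree, together with $K$ lease types, with the following properties. The buy-only version has a deterministic $2c$-competitive algorithm. For the leasing version, every randomized algorithm has ratio $\Omega(Kc)$ against an oblivious adversary, and every deterministic algorithm has ratio $\Omega(Kc^2)$.
\end{theorem}

Thus the randomized bound is tight in both parameters, and the deterministic bound is tight in $c$. We do not close the remaining factor $K$ in the deterministic case.

Our last result shows that the square already appears in the setting of~\cite{BV}.

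\begin{theorem}\label{thm:rob}
For every $c\ge1$, there is a node-weighted graph with the following properties. Buy-only Steiner forest has a deterministic $O(c)$-competitive algorithm. For every integer $M\geq1$, every deterministic algorithm for rent-or-buy Steiner tree has ratio $\Omega(c\cdot\min\{c,M\})$.
\end{theorem}

This is tight for all $c$ and $M$: always buying gives $O(cM)$, and~\cite{BCI} gives $O(c^2)$. In particular, the $O(\log^2 n)$ bound of~\cite{BV} cannot be derived from the buy-only ratio alone. Our graph has size exponential in $\mathrm{poly}(c)$. By that same bound, size $2^{\Omega(c)}$ is unavoidable.

All our lower bounds concern specially built instances and hold regardless of running time. They limit general reductions, and do not rule out better algorithms for particular problems.

\subsection{Our techniques}

Applying a rent-or-buy reduction once per lease type would lose a factor $c$ each time. Instead, we use a single run of $\A$ with \emph{rollback}. At the end of each lease period, we either keep what $\A$ bought during it and move these items to the next longer lease, or reset $\A$ to its earlier state. With the right probabilities, all $K$ types have the same expected cost. The cost of the longest type comes from one ordinary run of $\A$, so the guarantee of $\A$ is used only once. To derandomize, we replace the coins by a deterministic team of copies. One further copy keeps a period exactly when it has spent much more there than the team.

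For Theorem~\ref{thm:lower}, the main items are the possible \emph{histories} of a buy-only algorithm. They are priced by a submodular function that behaves like a geometric mean over the $K$ time scales. Its marginal values at the $K$ scales have a fixed product, so saving on one lease type makes the others more expensive.

For Theorem~\ref{thm:rob}, every request carries a \emph{promise} about the future. A buy-only algorithm may rely on each promise, and can use one to end the game in $O(c)$ steps. In rent-or-buy, the adversary makes many different promises and can afford to break the few that the algorithm relies on. The game then lasts $\Omega(c^2)$ steps.

\subsection{Related work}

Our randomized rule extends the sampling of~\cite{AAB}. Its rates are those of multistage boosted sampling~\cite{GPRS}, and Anthony and Gupta~\cite{AG} connected multistage stochastic optimization to \emph{offline} leasing. Running many copies of $\A$ next to a distinguished one is an idea from~\cite{BCI}. Derandomizing by playing against a simulated online algorithm goes back to Ben-David et al.~\cite{BBKTW}. Nested concave functions like the one in Section~\ref{sec:lower} are known as deep submodular functions~\cite{BB}.

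Online leasing algorithms are known for edge-weighted Steiner forest~\cite{Mey} and Steiner tree~\cite{BKS}, facility location~\cite{NW}, set cover~\cite{AKMMP} and connected dominating set~\cite{Mar}. See~\cite{CT} for recent work on the parking permit problem.

\section{Preliminaries}

\subsection{Online problems}

An online covering problem has a finite set $E$ of items, weights $w:E\to\mathbb R_{\ge0}$, and a collection of possible requests. A request is a nonempty family of subsets of $E$ that is closed under supersets. A set \emph{satisfies} the request if it belongs to the family. A buy-only algorithm maintains a growing set of items that satisfies each request on arrival. We write $\opt_\buy(\sigma)$ for the least weight of a set that satisfies all requests of a sequence $\sigma$. In the group Steiner problem on a rooted tree, the items are the edges, and a request asks to connect the root to some vertex of a given group.

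In the leasing version, type $k\in[K]$ has an integer or infinite duration $d_k$ and a price $p_k>0$. Paying $p_kw(e)$ makes item $e$ available for the next $d_k$ time steps. Any number of requests may arrive in a step, and each must be satisfied by the items available when it arrives. We write $\opt$ for the optimal offline cost. Rent-or-buy has one request per step, with $(d_1,p_1)=(1,1)$ and $(d_2,p_2)=(\infty,M)$.

We work in the \emph{interval model} of~\cite{Mey}. Time is cut into consecutive \emph{periods} of type $k$ and length $d_k$, and each period of type $k<K$ lies inside one of type $k+1$, its \emph{parent}. A lease of type $k$ is valid until the end of the current period $I$ of that type. We write $p(I)=p_k$. For the upper bounds we also assume that $p_1=1$ and that each $m_k:=p_{k+1}/p_k$ is an integer at least $2$. These assumptions cost a factor $6$ in the upper bounds and a factor $2$ in the lower bounds; see Appendix~\ref{app}.

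\subsection{Adversarial settings}

An algorithm is $c$-competitive if, on every fixed input, its expected cost is at most $c$ times the optimum, with no additive term. Randomized algorithms thus face an oblivious adversary. Against a deterministic algorithm, the adversary may choose each request after seeing the previous responses. For a lower bound of $\rho$, it suffices to give a random input on which the expected cost of the algorithm is at least $\rho$ times the expected optimum.

\section{From buying to leasing}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}.

\subsection{The algorithm}

\paragraph{Simulation with rollback} We simulate $\A$ as follows. If several periods end together, the shorter ones are handled first.
\begin{enumerate}
\item When a request arrives, pass it to $\A$. Lease the items that $\A$ buys for the current period of type $1$.
\item When a period $J$ of type $k<K$ ends, let $X_J$ be the set of items that $\A$ owns now but did not own when $J$ began. Either \emph{keep} $J$ and lease $X_J$ for the parent of $J$, or \emph{drop} $J$ and reset $\A$ to its state at the beginning of $J$.
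\item When a period $J$ of type $K$ ends, define $X_J$ in the same way and reset $\A$ to its initial state.
\end{enumerate}
Write $a_J=w(X_J)$. For the analysis, we let all periods run to their end after the last request. It remains to say which periods are kept.

\paragraph{The randomized rule} Keep each period of type $k$ independently with probability $1/m_k$.

\paragraph{The team} For deterministic $\A$, run one imaginary simulation for each $x\in[m_1]\times\dots\times[m_{K-1}]$. There are $p_K$ such \emph{members}, and we mark their quantities by a superscript $x$. When a period $J$ of type $k<K$ ends, choose $d\in[m_k]$ to maximize $\sum_{x:\,x_k=d}a^x_J$. The members with $x_k=d$ keep $J$, and the others drop it. For every period $J$, let $y_J$ be the average of $a_J^x$ over all members.

\paragraph{The deterministic rule} Run one more simulation, the \emph{leader}, which is the only one to acquire real leases. It keeps $J$ if and only if $a_J>Kc\cdot y_J$.

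\subsection{The analysis}

Consider any of these simulations. For a period $I$ of type at least $2$, the set $X_I$ is the disjoint union of the sets $X_J$ over its kept children $J$. Every item that $\A$ currently owns is currently leased, and lies in $X_I$ for a current period $I$. So the simulation is feasible, the family $(X_I)_I$ is a feasible leasing solution, and the cost is at most
\[
\sum_{k=1}^K C_k,\qquad\text{where}\quad C_k:=p_k\sum_{I\text{ of type }k}a_I .
\]

A period \emph{survives} if none of the periods containing it, itself included, is dropped. For a period $R$ of type $K$, let $\sigma_R$ be the sequence of requests in the surviving type-$1$ periods inside $R$. The steps of $\A$ in $R$ that are never rolled back form an ordinary run on $\sigma_R$, of cost $a_R$.

\begin{claim}\label{cl:survive}
Suppose a feasible solution leases the set $B_I$ for each period $I$. Then $\opt_\buy(\sigma_R)\le\sum w(B_I)$, where the sum is over the surviving periods $I\subseteq R$.
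\end{claim}
\begin{proof}
Every period that contains a request of $\sigma_R$ survives. Hence the union of these sets $B_I$ satisfies all of $\sigma_R$.
\end{proof}

\begin{claim}\label{cl:rand}
The randomized rule has expected cost at most $Kc\cdot\opt$.
\end{claim}
\begin{proof}
The coin of a period $J$ is independent of $a_J$. Therefore $\Ex[C_{k+1}]=(p_{k+1}/m_k)\,\Ex[C_k]/p_k=\Ex[C_k]$, and it suffices to bound $\Ex[C_K]$.

Given all our coins, $\sigma_R$ is a fixed sequence, so the expectation of $a_R$ over the randomness of $\A$ is at most $c\cdot\opt_\buy(\sigma_R)$. A period $I$ survives with probability $p(I)/p_K$. Applying Claim~\ref{cl:survive} to an optimal solution $(B_I)_I$ gives
\[
\Ex[C_K]\le c\,p_K\sum_I\frac{p(I)}{p_K}\,w(B_I)=c\cdot\opt.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:team}
$\sum_I p(I)\,y_I\le Kc\cdot\opt$.
\end{claim}
\begin{proof}
By the choice of $d$, the members that keep a type-$k$ period $J$ account for at least a $1/m_k$ fraction of $\sum_xa_J^x$. Hence $\sum_xC^x_k\le\sum_xC^x_{k+1}$.

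The members in which a type-$k$ period survives are specified by fixing $x_k,\dots,x_{K-1}$. They form a $p_k/p_K$ fraction of the team. The last calculation in Claim~\ref{cl:rand} therefore shows that the average of $C_K^x$ is at most $c\cdot\opt$. The same bound follows for each $k$, and we sum over $k$.
\end{proof}

\begin{claim}\label{cl:leader}
For the leader, every period $R$ of type $K$ satisfies $a_R\le Kc\cdot y_R$.
\end{claim}
\begin{proof}
Let $\mathcal S$ be the set of periods in $R$ that survive for the leader. Apply Claim~\ref{cl:survive} to the solution $(X_I^x)_I$ of each member and take the average. This gives $a_R\le c\sum_{I\in\mathcal S}y_I$.

Fix $k<K$. The type-$k$ periods of $\mathcal S$ were all kept, and their values $a_I$ sum to $a_R$. So their values $y_I$ sum to at most $a_R/(Kc)$. Thus $a_R\le c\,y_R+\frac{K-1}{K}a_R$, which rearranges to the claim.
\end{proof}

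\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C=\sum_Ip(I)a_I$ for the leader. Prices at least double from a period to its parent, so the kept periods contribute at most $C/2$ to this sum. Every other period has $a_I\le Kc\cdot y_I$, by the rule or by Claim~\ref{cl:leader}. Claim~\ref{cl:team} now gives $C\le2K^2c^2\cdot\opt$. Together with Claim~\ref{cl:rand} and the factor $6$ from Appendix~\ref{app}, this proves both bounds.
\end{proof}

\section{A lower bound for leasing}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}.

\subsection{The instance}

\paragraph{Set-up} Let
\[
\gamma=\lceil(cK)^{2K}\rceil,\quad N=\gamma^{K^2},\quad \delta=\gamma^{-K},\quad L=N/\delta,\quad b=\gamma L,\quad \omega_k=\gamma^{k-1}.
\]
Type $k$ has duration $b^{k-1}$ and price $p_k=b^{k-1}/\omega_k$. We use $H=b^{K-1}$ time steps. The periods form a complete $b$-ary tree $\T$, whose leaves are the steps and whose root is the whole horizon. We write $v_k(t)$ for the type-$k$ period containing step $t$. The children of the root are called \emph{blocks} and are numbered $1,\dots,b$.

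A request is a pair $(t,D)$, where $t$ is a leaf and $D\subseteq[b]$ does not contain the block of $t$. A set of requests \emph{touches} a period if it contains some $(t,D)$ with $t$ in that period. A \emph{key} is a set $Y\subseteq[b]$. It \emph{fits} $(t,D)$ if $D\subseteq Y$ and the block of $t$ is not in $Y$. A set of requests is \emph{consistent} if one key fits all of them.

\paragraph{Three set functions} Let $S$ be a set of requests. For a leaf $v$, let $F_v(S)$ be $1$ if $S$ touches $v$, and $0$ otherwise. For a period $v$ of type $k\ge2$, let
\[
F_v(S)=\varphi_k\Big(\sum_{u\text{ child of }v}F_u(S)\Big),\qquad
\varphi_k(x)=k\,\omega_k^{1/k}\Big(\frac{x}{k-1}\Big)^{(k-1)/k}.
\]
Write $F$ for the function at the root. Each $\varphi_k$ is increasing and concave with $\varphi_k(0)=0$. Hence $F$ is monotone and submodular with $F(\emptyset)=0$, and so it is subadditive. Next, let
\[
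P(S)=\min\Big\{c\,F(Q)+\sum_iF(Z_i)\Big\},\qquad g(S)=c\,\big(F(S)+P(S)\big).
\]
The minimum is over all partitions of $S$ into an arbitrary set $Q$ and any number of consistent sets $Z_i$. Restricting a partition shows that $P$ is monotone. Combining two partitions and merging their sets $Q$ shows that $P$ is subadditive. So $g$ has both properties.

\paragraph{The tree and the groups} Two kinds of branches leave the root of our group Steiner instance.
\begin{itemize}
\item For each key $Y$, we attach a copy $\T_Y$ of $\T$. The edge above a node of type $k$ has weight $\omega_k$. The top edge, of weight $\omega_K$, is the \emph{key edge} of $Y$.
\item There is a vertex for each \emph{history}, that is, each sequence of distinct requests. The empty history is the root. The history $hr$ is a child of $h$, and the edge between them has weight $g(h\cup\{r\})-g(h)$. Here we identify a history with its set of requests.
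\end{itemize}
The group of $(t,D)$ consists of all histories that contain $(t,D)$, and of the leaf $t$ in every $\T_Y$ whose key fits $(t,D)$.

\subsection{The analysis}

We first collect the properties of $F$. Part~(c) is the source of the factor $K$.

\begin{claim}\label{cl:F}
Let $Z$ be a set of requests.
\begin{enumerate}
\item[(a)] $F(Z)$ is at most the total weight of the nodes of $\T$ that $Z$ touches, where a node of type $k$ has weight $\omega_k$.
\item[(b)] If $Z$ touches $n$ leaves, then $F(Z)\ge n^{1/K}$.
\item[(c)] If $Z$ touches the leaf $t$, there are $\eta_1,\dots,\eta_K>0$ with $\prod_k\eta_k=K!$ and $F(Z)=\omega_K\eta_K$, such that $F(Z)-F(Z')\ge\omega_k\eta_k$ whenever $Z'\subseteq Z$ does not touch $v_k(t)$.
\end{enumerate}
\end{claim}
\begin{proof}
The AM--GM inequality gives $\varphi_k(x)\le x+\omega_k$, and (a) follows by induction.

For (b), use $\varphi_k(x)\ge x^{(k-1)/k}$ and the subadditivity of $n\mapsto n^{1/(k-1)}$. By induction, $F_v(Z)\ge n_v^{1/k}$ if $v$ has type $k$ and $Z$ touches $n_v$ leaves below it.

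For (c), write $v_k=v_k(t)$. For $k\ge2$, let $s_k>0$ be the argument of $\varphi_k$ in $F_{v_k}(Z)$, and let $\lambda_k=\varphi_k'(s_k)=((k-1)\omega_k/s_k)^{1/k}$. Put $\lambda_1=1$. Then $F_{v_k}(Z)=k\omega_k\lambda_k^{-(k-1)}$ for all $k$. Define
\[
\eta_k=k\,\lambda_k^{-(k-1)}\prod_{j>k}\lambda_j .
\]
In $\prod_k\eta_k$, each $\lambda_j$ has exponent $-(j-1)+(j-1)=0$. So the product is $K!$. By concavity and monotonicity, for $j\geq 2$,
\[
F_{v_j}(Z)-F_{v_j}(Z')\ge\lambda_j\big(F_{v_{j-1}}(Z)-F_{v_{j-1}}(Z')\big).
\]
Apply this for $j=K,\dots,k+1$ and use $F_{v_k}(Z')=0$.
\end{proof}

\begin{claim}\label{cl:buy}
The buy-only version has a deterministic $2c$-competitive algorithm.
\end{claim}
\begin{proof}
The algorithm appends each new request to its own history and buys the corresponding edge. On a set $S$ of requests it pays $g(S)$.

Suppose the optimum serves $S_0$ through key branches at cost $o_0$, and $S_1=S\setminus S_0$ through histories at cost $o_1$. Partition $S_0$ according to the key used. Claim~\ref{cl:F}(a) shows that $F(S_0)$ and $P(S_0)$ are both at most $o_0$.

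List the history edges in the optimal subtree so that ancestors come first. The edge from $h$ to $hr$ has weight at least $c\,(F(h\cup\{r\})-F(h))$. By submodularity, this is at least $c$ times the marginal value of $r$ given the requests of all earlier edges. Summing gives $o_1\ge cF(S_1)$. Therefore
\[
g(S)\le g(S_0)+g(S_1)\le2c\,o_0+c(1+c)F(S_1)\le2c\,(o_0+o_1).\qedhere
\]
\end{proof}

\paragraph{Popular histories} Fix a leasing algorithm, and an input with one request $(t,D_t)$ at each step $t$. After each step, use a fixed rule to select a path of leased edges from the root to the group. The step is a \emph{key step} if this path enters a key branch. Otherwise the path ends in a history. The step is then \emph{long} if this history touches more than $N$ leaves, and \emph{short} if not.

Let $I$ be a period of type at least $2$. A nonempty history, and also the edge above it, becomes \emph{popular in $I$} once it lies on the paths of $\delta|I|$ completed short steps of $I$. Note that $\delta|I|$ is an integer. The nonempty prefixes of a popular history are popular.

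\begin{claim}\label{cl:popular}
The histories that ever become popular in $I$ touch at most $L$ leaves in total.
\end{claim}
\begin{proof}
Different maximal popular histories lie on the paths of disjoint sets of steps. So there are at most $1/\delta$ of them. Each is a prefix of the history of a short step, and touches at most $N$ leaves.
\end{proof}

Call step $t$ \emph{exceptional} if, for some $k\ge2$, a history that ever becomes popular in $v_k(t)$ touches $v_{k-1}(t)$. Each period has $b$ children. By Claim~\ref{cl:popular}, the fraction of exceptional steps is at most $KL/b=K/\gamma\le1/2$.

\paragraph{The adversary} The adversary maintains a growing set of \emph{declared} blocks. The set $D_t$ consists of all currently declared blocks other than the block of $t$. At the end of each block, the adversary flips a coin and declares that block with probability $1/\gamma$.

Against a randomized algorithm it does nothing else, so it is oblivious. Against a deterministic algorithm it also declares, before every step, each block touched by a history that is popular in the root period. We set $\beta=cK^2$ in the first case and $\beta=c^2K^2$ in the second.

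\begin{claim}\label{cl:opt}
$\Ex[\opt]\le2KH$.
\end{claim}
\begin{proof}
Let $Y$ be the final set of declared blocks. By Claim~\ref{cl:popular}, $\Ex|Y|\le b/\gamma+L=2b/\gamma$. The key $Y$ fits all requests in the undeclared blocks. Lease its key edge with type $K$, at cost $\omega_Kp_K=H$.

For a declared block $i$, use the key $[b]\setminus\{i\}$. Lease its key edge with type $K-1$, at cost $\gamma H/b$. This adds at most $2H$ in expectation.

Finally, for each period of type $k<K$, lease the edge above it in the relevant copy of $\T$ for exactly that period. This costs $\omega_kp_k=b^{k-1}$ per period, and hence $H$ per type. The total is at most $(K+2)H\le 2KH$.
\end{proof}

\begin{claim}\label{cl:keys}
The expected cost of the algorithm on key edges is at least $\gamma$ times the expected number of key steps.
\end{claim}
\begin{proof}
A lease of type $k<K$ on a key edge costs $\gamma^{K-k}b^{k-1}$ and lasts $b^{k-1}$ steps. So it costs at least $\gamma$ per step.

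A lease of type $K$ costs $H$. Consider the pairs $(Y,i)$ such that $Y$ is used in block $i$ under such a lease. These pairs are determined before the coin of block $i$ is flipped. If that coin declares $i$, then $Y$ never fits again, because $i\notin Y$. So the expected number of these leases is at least $1/\gamma$ times the expected number of pairs. Each pair accounts for at most $H/b$ steps. The expected cost is thus at least $b/\gamma\ge\gamma$ times the expected number of steps served in this way.
\end{proof}

We now charge the remaining steps. For an edge $e$ on the path of a short step $t$, let $\ell(e,t)$ be the largest $k\ge2$ such that $e$ is popular in $v_k(t)$ just before step $t$. If there is no such $k$, let $\ell(e,t)=1$. For a long step, let $\ell(e,t)=K$. Define
\[
\ch(t)=\sum_{e\text{ on the path of }t}w(e)/\omega_{\ell(e,t)} .
\]

\begin{claim}\label{cl:charge}
The cost of the algorithm on history edges is at least $\frac12\sum_t\ch(t)$, where the sum is over short and long steps.
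\end{claim}
\begin{proof}
Consider a lease of $e$ for a period $I$ of type $k$. The steps of $I$ with $\ell(e,t)\ge k$ charge $e$ at most $|I|\,w(e)/\omega_k=p_kw(e)$ in total. Every other step of $I$ that uses $e$ is short and occurs before $e$ is popular in $I$. There are at most $\delta|I|\le p_k$ such steps, and each charges at most $w(e)$. So the lease pays for at least half of all charges to $e$ during $I$.
\end{proof}

\begin{claim}\label{cl:step}
If step $t$ is long, or is short and not exceptional, then $\ch(t)\ge\beta/6$.
\end{claim}
\begin{proof}
Let $U$ be the history in which the path of $t$ ends. The path has weight $g(U)$. If $t$ is long, Claim~\ref{cl:F}(b) gives $\ch(t)\ge N^{1/K}/\omega_K=\gamma\ge\beta$.

Now let $t$ be short and not exceptional. The values $\ell(e,t)$ do not increase along the path. Let $U_k$ be the prefix of $U$ formed by the edges with $\ell(e,t)\ge k$, so that $U_1=U$ and $U_{K+1}=\emptyset$. If $U_{k+1}$ is nonempty, it is popular in $v_j(t)$ for some $j>k$. As $t$ is not exceptional, $U_{k+1}$ does not touch $v_{j-1}(t)$. Hence it does not touch $v_k(t)$.

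Put $x_k=(g(U)-g(U_{k+1}))/\omega_k$. Summation by parts and $\gamma\ge2$ give
\[
\ch(t)=\sum_{k=1}^K\frac{g(U_k)-g(U_{k+1})}{\omega_k}\ge\frac12\sum_{k=1}^Kx_k .
\]
By AM--GM, positive numbers $\eta_1,\dots,\eta_K$ with product $K!$ have sum at least $K(K!)^{1/K}\ge K^2/3$. Claim~\ref{cl:F}(c) with $Z=U$ gives $x_k\ge c\,\eta_k$. So $\ch(t)\ge cK^2/6$, which settles the randomized case.

In the deterministic case, take a partition of $U$ that attains $P(U)$, and let $Z$ be the part containing $(t,D_t)$. Let $\eta_1,\dots,\eta_K$ now be the numbers that Claim~\ref{cl:F}(c) gives for $Z$. Put $\mu=c$ if $Z=Q$, and $\mu=1$ otherwise. Restricting the partition to $U_{k+1}$ shows that
\begin{equation}\label{eq:restrict}
\omega_kx_k\ge c\,\big(P(U)-P(U_{k+1})\big)\ge c\mu\,\big(F(Z)-F(Z\cap U_{k+1})\big)\ge c\mu\,\omega_k\eta_k .
\end{equation}
There are two cases.
\begin{itemize}
\item If $Z=Q$, then $x_k\ge c^2\eta_k$ for all $k$. So $\ch(t)\ge c^2K^2/6$.
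\item Otherwise $Z$ is consistent. Every block touched by $U_K$ has been declared and differs from the block of $t$, so it lies in $D_t$. Hence no key fits both $(t,D_t)$ and a request of $U_K$, and $Z\cap U_K=\emptyset$. The first two inequalities of~\eqref{eq:restrict} give $x_{K-1}\ge F(Z)/\omega_{K-1}=\gamma\eta_K$. Since also $x_k\ge\eta_k$, we obtain $x_{K-1}\cdot\prod_{k<K}x_k\ge\gamma K!$. So some $x_k$ is at least $\gamma^{1/K}\ge c^2K^2$, and $\ch(t)\ge c^2K^2/2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Claim~\ref{cl:buy} gives the buy-only algorithm. At least $H/2$ steps are not exceptional. By Claims~\ref{cl:keys}, \ref{cl:charge} and~\ref{cl:step}, and since $\gamma\geq\beta$, the leasing algorithm has expected cost at least $\beta H/24$. By Claim~\ref{cl:opt}, its ratio in the interval model is at least $\beta/(48K)$. This is $Kc/48$ in the randomized case and $Kc^2/48$ in the deterministic case.
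\end{proof}

\section{Rent-or-buy on node-weighted graphs}\label{sec:rob}

In this section we prove Theorem~\ref{thm:rob}, starting from an unweighted set cover instance.

\subsection{The instance}

Let $W=16\lceil c\rceil$ and $T=W^2/8$. A \emph{word} is a string of length at most $T$ over the alphabet $[W]$. We write $u\preceq\tau$ if $u$ is a prefix of $\tau$, allowing equality.

The \emph{sets} are the pairs $(u,a)$ of a word and a letter such that $u$ is empty or ends with $a$. The set $(u,a)$ is \emph{alive at} $\tau$ if $u\preceq\tau$ and $a$ does not occur in $\tau$ after the prefix $u$. Exactly $W$ sets are alive at $\tau$, one for each letter. They include every set with word $\tau$.

The \emph{elements} are the pairs $(\tau,z)$ of a word and a \emph{promise} $z\in[W]^W$. The set $(u,a)$ covers $(\tau,z)$ if
\begin{enumerate}
\item[(i)] it is alive at $\tau$, or
\item[(ii)] $\tau\preceq u$ and $z$ is not a subsequence of $u$.
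\end{enumerate}
Subsequences need not be contiguous.

The graph has a node of weight $1$ for each set, a node of weight $0$ for each element, and a root of weight $0$. Each set is adjacent to the root and to the elements it covers.

\subsection{The buy-only algorithm}

Call an arriving element a \emph{miss} if no set bought so far covers it. The algorithm acts only on misses, and arranges them in a forest. On a miss $(\tau,z)$, it does the following.
\begin{enumerate}
\item Buy a set with word $\tau$. This ensures that different misses have different words.
\item Add one to a counter of each set alive at $\tau$. Buy each set whose counter reaches $W$.
\item Among the earlier misses whose words are prefixes of $\tau$, make the one with the longest word the parent of $(\tau,z)$. If there is none, $(\tau,z)$ is a root and has depth $0$. Let $j$ be its depth modulo $W+1$.
\item If $j=0$, call the miss an \emph{anchor} and buy all sets alive at $\tau$. Otherwise, let $z'$ be the promise of its closest anchor ancestor, and buy the set alive at $\tau$ with letter $z'_j$.
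\end{enumerate}

\subsection{The analysis}

\begin{claim}\label{cl:embed}
The promise of an anchor is a subsequence of the word of every descendant that is at least $W+1$ levels below it.
\end{claim}
\begin{proof}
Let $z$ be the promise, and let $\tau_0\preceq\dots\preceq\tau_{W+1}$ be the words on a downward path from the anchor. For $j\in[W]$, the algorithm bought the set alive at $\tau_j$ with letter $z_j$. The next element on the path was a miss, so this set is not alive at $\tau_{j+1}$. Hence $z_j$ occurs in $\tau_{j+1}$ after the prefix $\tau_j$.
\end{proof}

\begin{claim}\label{cl:sc}
If $q$ sets cover all arriving elements, the algorithm buys at most $17Wq$ sets.
\end{claim}
\begin{proof}
Assign each miss to one of the $q$ sets that covers it. Call the miss \emph{low} if that set is alive at its word, and \emph{high} otherwise. By Steps~2 and~4, each set is assigned at most $W$ low misses, and at most one low anchor.

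Let $\rho=(\tau,z)$ be a high miss assigned to $(u,a)$. We observe that no earlier miss has a word $\tau'$ with $\tau\preceq\tau'\preceq u$. Indeed, $z$ is not a subsequence of $u$, and hence not of $\tau'$. So the set with word $\tau'$ bought in Step~1 would cover $\rho$ by~(ii).

Now consider a miss whose word strictly extends $\tau$ and is a prefix of $u$. By the observation, it arrives after $\rho$. Its parent is therefore $\rho$ or another miss of this kind. By induction on the length of its word, it is a descendant of $\rho$. It follows that the high misses assigned to $(u,a)$ lie on one downward path of the forest. At most one of them is an anchor: otherwise, by Claim~\ref{cl:embed}, the promise of the upper one would be a subsequence of $u$. So there are at most $2q$ anchors in total.

The subforest formed by the high misses and their ancestors has at most $q$ leaves. From each of its nodes, at most $W$ downward steps lead to an anchor or to one of these leaves. So it has at most $3q(W+1)$ nodes. The number of misses is thus at most $Wq+3q(W+1)\le5Wq$.

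Step~2 buys at most one set per miss on average. In total, the algorithm buys at most three sets per miss and $W$ further sets per anchor, which is at most $17Wq$.
\end{proof}

For the lower bound, we need many promises such that no word breaks more than a few.

\begin{claim}\label{cl:promises}
For every integer $M\ge1$, there are promises $z^1,\dots,z^{TM}$ such that every word contains $z^i$ as a subsequence for fewer than $M+2W$ indices $i$.
\end{claim}
\begin{proof}
Choose the promises independently and uniformly at random. It suffices to consider words of length $T$. Cut such a word into $W$ pieces of length $W/8$, and let $A_1,\dots,A_W$ be the sets of letters in these pieces. If $z$ is a subsequence of the word, then $z$ splits into $W$ consecutive, possibly empty parts, where the $j$-th part uses only letters of $A_j$.

There are at most $4^W$ ways to split. So for fixed $A_1,\dots,A_W$, a random promise has this property with probability at most $4^W8^{-W}=2^{-W}$. There are at most $2^{W^2}$ choices of $A_1,\dots,A_W$. With $v=M+2W$, the claim fails with probability at most
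\[
2^{W^2}\binom{TM}{v}2^{-Wv}\le2^{W^2}\big(3T\,2^{-W}\big)^v\le2^{W^2-Wv/2}<1 .
\]
Here we used $3T\le2^{W/2}$, which holds for $W\ge16$.
\end{proof}

\begin{claim}\label{cl:adv}
Every deterministic algorithm for rent-or-buy Steiner tree on this graph has ratio at least $W\min\{W,M\}/32$.
\end{claim}
\begin{proof}
The adversary maintains a word $\tau$, which is initially empty. Call a set $(u,a)$ \emph{useful} if it is alive at $\tau$ or $\tau$ is a proper prefix of $u$. Only useful sets cover elements with word $\tau$. A set that is not useful never becomes useful when $\tau$ is extended.

Before each request, the adversary repeats the following while some bought set $(u,a)$ is useful. If the set is alive, it appends $a$ to $\tau$. Otherwise it appends a letter different from the next letter of $u$. In both cases the set stops being useful, so $|\tau|$ never exceeds the number of bought sets. The $i$-th request then asks to connect the root to $(\tau,z^i)$, with $z^i$ from Claim~\ref{cl:promises}. No bought set covers this element, so the algorithm pays at least $1$.

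The adversary stops once the algorithm has paid at least $TM$. Until then, fewer than $T$ sets have been bought and fewer than $TM$ requests have been made. So the process is well defined.

Let $u$ be the word of the last request. The offline solution buys one set with word $u$. By~(ii), this set covers every request whose promise is not a subsequence of $u$. Fewer than $M+2W$ requests remain, and for each we rent one set. Hence $\opt\le2(M+W)$, and the ratio is at least $TM/(2(M+W))\ge W\min\{W,M\}/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rob}]
Consider buy-only Steiner forest with arbitrary pairs of distinct nodes. Every solution contains each terminal that is a set, and a covering set for each terminal that is an element. Conversely, these nodes together with the nodes of weight $0$ connect all terminals through the root. So we buy the set terminals directly and pass the element terminals to the algorithm above. By Claim~\ref{cl:sc}, this is $(17W+1)$-competitive. Claim~\ref{cl:adv} gives the lower bound, and $W=\Theta(c)$.
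\end{proof}

\appendix
\section{The interval model}\label{app}

The following reduction is standard~\cite{Mey}. We include it to account for the constants.

For the upper bounds, round each finite duration down and each price up to a power of two. Repeatedly discard a type if another remaining type is at least as long and at most as expensive. Then scale the prices so that the smallest is $1$. The resulting types satisfy our assumptions, and there are at most $K$ of them.

We compare costs before the final scaling. A lease in the new instance can be implemented by the original lease, started at the same moment. That lease costs no more and lasts at least until the end of the period. Conversely, an original lease meets at most three periods of the rounded length. Each can be covered by a remaining type at no more than twice the original price. So the optimum grows by a factor of at most $6$.

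For Theorem~\ref{thm:lower}, the periods are already nested. A lease with an arbitrary starting time lies within two consecutive periods of its type. Hence any online algorithm can be simulated in the interval model at no more than twice its cost. Every solution in the interval model is also feasible in the original model, so the lower bounds lose at most a factor $2$.

\end{document}
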